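\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{All-order exactness of Matsubara dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsubara dynamics is the classical evolution of the $M$ lowest Fourier modes of an imaginary-time path, averaged with a complex Boltzmann weight.
It underlies centroid and ring-polymer molecular dynamics, and it is regarded as an approximation which discards the quantum terms of the Liouvillian.
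We prove that these terms are recovered as $M\to\infty$.
For a large class of anharmonic potentials, at any temperature and coupling, every time derivative at $t=0$ of every Matsubara correlation function converges to its exact quantum value.
The rate is $M^{-1}$ up to logarithms.
For band-limited perturbations of a harmonic potential we also prove exactness at all times to every order in the coupling.
If the cut-off on the modes is tapered, the correlation functions themselves converge to the quantum ones on a time interval independent of $M$.
\end{abstract}

\section{Introduction}
Spectra, reaction rates and transport coefficients of a quantum system in equilibrium are expressed through Kubo-transformed time-correlation functions \cite{Ku57}.
At time zero these are averages over closed paths in imaginary time, which can be sampled even for large systems.
At later times one usually lets the paths move according to some classical law.
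The best known schemes of this kind are centroid molecular dynamics (CMD) \cite{CaVo94} and ring-polymer molecular dynamics (RPMD) \cite{CrMa04}.

Their theoretical basis is the \emph{Matsubara dynamics} of Hele, Willatt, Muolo and Althorpe \cite{HWMA15a}.
One keeps only the $M$ lowest Fourier modes of the path and drops their coupling to the other modes.
The quantum Liouvillian then becomes a classical one, and the resulting flow conserves the complex quantum Boltzmann weight.
The Matsubara correlation function is defined by letting $M\to\infty$.
Both CMD and RPMD follow from it by further approximations \cite{HWMA15b}.
A multi-time version was given in \cite{JuViBa19}, and \cite{He17} is a review.

The basic question about this theory is how far its limit $M\to\infty$ lies from quantum mechanics.
It is known to be exact at $t=0$, for harmonic potentials, and in the classical limit \cite{HWMA15a}.
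In general it is understood to neglect the terms of order $\hbar^2$ in the quantum Liouvillian \cite{HWMA15a} and thereby to remove real-time coherence \cite{PrPoAl23}.
It is still treated as an approximation in the most recent work \cite{MoAl26}.
Calculations for a damped Morse oscillator with up to $200$ modes agree almost perfectly with the quantum result, and this was attributed to the absence of coherence at strong damping \cite{PrPoAl23}.
To our knowledge the leading error of Matsubara dynamics has not been identified.
For RPMD and CMD it is known: in the position autocorrelation function it is of order $t^8$ and $t^6$ respectively \cite{BrMa06}.

In this paper we show that Matsubara dynamics has no leading error.
As $M\to\infty$, all time derivatives at $t=0$ of its correlation functions tend to the quantum ones, see Theorem \ref{thm:main}.
This holds without any expansion in $\hbar$ or in the potential, for non-linear observables, and for any number of times.
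For band-limited anharmonicities we go beyond the expansion in time.
If the cut-off is tapered on an arbitrarily small fraction of the modes, the correlation functions converge to the quantum ones on a fixed time interval, see Theorem \ref{thm:finite}.
For the original sharp cut-off every order in the coupling converges at every time, see Corollary \ref{cor:orders}.

The mechanism is the following.
Under the complex weight, a momentum inserted at imaginary time $\tau$ displaces the path by a smoothed step centred at $\tau$.
The truncated Poisson bracket is a smoothed delta function which is, up to a bounded term, the derivative of this step.
The classical force is therefore integrated across the step.
This turns the derivative of the potential into a finite difference, which is precisely the Moyal bracket.
Conservation of the weight then allows us to iterate this one-step identity.

Products of smoothed delta and step functions are familiar from the regularization of path integrals \cite{BaScNi98,KlCh00}, and star products arise from path integrals in \cite{CaFe00}.
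The conservation law is due to \cite{HWMA15a}.
For finite times we use potentials which are Fourier transforms of measures, as in \cite{AlHK76}, and a smallness condition of the type used in \cite{Ma84}.

We do not prove that, for the sharp cut-off, the correlation function itself converges at a fixed time $t\neq0$.
Nor do our results alleviate the sign problem which makes Matsubara dynamics expensive to simulate.

Section \ref{sec:resume} recalls the two theories being compared.
Theorem \ref{thm:main} is stated and proved in Section \ref{sec:main}.
Section \ref{sec:finite} deals with finite times.

\section{Brief review of the two dynamics}\label{sec:resume}
We use mass-weighted coordinates in $\R^d$, set $\hbar=1$, and fix an inverse temperature $\beta>0$.
Any other value of $\hbar$ is reached by scaling.

\subsection{Quantum theory}
Let $\mathcal{O}$ be the algebra of functions on $\R^d$ which extend holomorphically, with polynomial growth, to some strip $\{x\in\mathbb{C}^d:|\im x|<r\}$.
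We consider
\[
H=\tfrac12|p|^2+V(q),\qquad V(q)=\tfrac12\,q\cdot\Omega^2q+W(q),
\]
where $\Omega$ is a positive definite matrix, and we assume throughout:
\begin{itemize}
\item[(A)] $W\in\mathcal{O}$ is real on $\R^d$, and $\operatorname{Re}W$ is bounded below on some strip.
\end{itemize}
This covers every polynomial $V$ of degree at least four whose leading homogeneous part is positive definite, for instance the quartic oscillator and the double well.
It also covers every real $W$ whose Fourier transform is a compactly supported measure.
We put $Z=\Tr e^{-\beta H}$ and write $Z_0$ for its value at $W=0$.

The observables are the elements of the algebra $\mathcal{A}$ of polynomials in $p$ with coefficients in $\mathcal{O}$.
We identify a symbol with its Weyl quantization.
A symbol is called \emph{elementary} if it has the form
\[
A(q,p)=a(q)e^{i\eta\cdot p},\qquad a\in\mathcal{O}.
\]
Every element of $\mathcal{A}$ is a finite sum of $\eta$-derivatives at $\eta=0$ of elementary symbols.
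For real $\eta$ the corresponding operator is $(A\psi)(x)=a(x+\eta/2)\psi(x+\eta)$.
Hence the symbol of $i[H,A]$ is
\begin{equation}\label{eq:Moyal}
\cL A=\cL_0A-i\big(W(q+\eta/2)-W(q-\eta/2)\big)A,\qquad
\cL_0=p\cdot\partial_q-\Omega^2q\cdot\partial_p .
\end{equation}
We use this formula also for $\eta$ with small imaginary part.
Differentiating in $\eta$ gives the Moyal series, so $\cL$ maps $\mathcal{A}$ into itself.

Let $A(t)=e^{itH}Ae^{-itH}$.
The symmetrized Kubo product and the quantum correlation function are
\begin{gather*}
(A_1,\dots,A_m)=\frac{1}{Z\beta^m}\int_{[0,\beta]^m}\Tr\Big(e^{-\beta H}\,\mathsf{T}\prod_{j=1}^mA_j(-i\tau_j)\Big)\dd\tau,\\
\cC(t_1,\dots,t_m)=\big(A_1(t_1),\dots,A_m(t_m)\big),
\end{gather*}
where $\mathsf{T}$ places larger $\tau_j$ to the left.
For $m=2$, $(A,B(t))$ is the usual Kubo-transformed correlation function.

These expressions are well defined for a standard reason.
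An eigenfunction $\psi$ with eigenvalue $E$ satisfies $\int(V-E)w^2|\psi|^2\le\frac12\int|\nabla w|^2|\psi|^2$ for $w=(1+|q|^2)^{n/2}$.
By induction on $n$ and elliptic regularity, each Schwartz seminorm of the normalized $\psi$ is bounded by a power of $1+|E|$.
By min-max the eigenvalues grow at least like a power of their index.
Thus $\bigcap_n\operatorname{Dom}H^n$ is the Schwartz space, on which all the operators above act continuously.
In the trace, one of the $m$ cyclic gaps between the $\tau_j$ is at least $\beta/m$, and its heat operator absorbs any power of $H$.
It follows that $\cC$ is smooth and that, for $\ell\in\mathbb{N}_0^m$,
\begin{equation}\label{eq:qder}
\partial^\ell\cC(0)=(\cL^{\ell_1}A_1,\dots,\cL^{\ell_m}A_m).
\end{equation}

\subsection{Matsubara theory}
Let $\T=\R/\beta\mathbb{Z}$ and $\nu_n=2\pi n/\beta$, and fix an integer $K\geq2$.
The phase space consists of pairs $q,p\colon\T\to\R^d$ of trigonometric polynomials with frequencies $\nu_n$, $|n|\le K$.
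Thus $M=2K+1$.
A prime denotes the derivative in imaginary time and a dot the derivative in real time.

To treat sharp and tapered cut-offs together, fix an integer $K_0$ with $K/2\le K_0\le K$ and set
\[
\rho(\tau)=\frac1\beta\sum_{|n|\le K}r_ne^{i\nu_n\tau},\qquad
r_n=\min\Big\{1,\frac{K+1-|n|}{K+1-K_0}\Big\}^{1/2}.
\]
We write
\[
u=\rho*q,\qquad v=\rho*p,\qquad z=(u,v),\qquad D=\rho*\rho,\qquad\Lambda=\|D\|_{L^1(\T)}.
\]
The Matsubara dynamics of \cite{HWMA15a} is the case $K_0=K$, which we call the \emph{sharp cut-off}.
In that case $u=q$, $v=p$, and $D$ is the Dirichlet kernel.

The Hamiltonian and the phase are
\[
\mathcal{H}=\frac12\int_\T\big(|p|^2+q\cdot\Omega^2q\big)+\mathcal{W}(u),\qquad
\mathcal{W}(u)=\int_\T W(u),\qquad
\theta=\int_\T p\cdot q' .
\]
Hamilton's equations read $\dot q=p$, $\dot p=-\Omega^2q-\rho*\nabla W(u)$, so that
\begin{equation}\label{eq:motion}
\dot u=v,\qquad\dot v=-\Omega^2u-D*\nabla W(u).
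\end{equation}
Since $\mathcal{H}$ is coercive, the flow $\Phi_t$ is global.
We denote its generator by $\cL_K$.
To a symbol $A$ we associate the functional $\widehat A=\beta^{-1}\int_\T A(z(\tau))\,\dd\tau$.
The Matsubara average and correlation function are
\[
\langle X\rangle=\frac{\int X\,e^{-\mathcal{H}+i\theta}\,\dd q\,\dd p}{\int e^{-\mathcal{H}+i\theta}\,\dd q\,\dd p},\qquad
\cC_K(t_1,\dots,t_m)=\Big\langle\prod_{j=1}^m\widehat{A_j}\circ\Phi_{t_j}\Big\rangle .
\]
The denominator is positive, as Lemma \ref{lem:shift} will show.

The flow preserves Lebesgue measure and $\mathcal{H}$.
It also preserves $\theta$, because
\[
\dot\theta=\int_\T\big(p\cdot p'-\Omega^2q\cdot q'-\nabla W(u)\cdot u'\big)
\]
is the integral of a total derivative.
Therefore
\begin{equation}\label{eq:invariance}
\langle X\circ\Phi_t\rangle=\langle X\rangle,\qquad
\langle(\cL_KX)Y\rangle=-\langle X\,\cL_KY\rangle
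\end{equation}
for smooth $X,Y$ with polynomially bounded derivatives.
Differentiation under the integral is allowed because such functions are bounded by a power of the conserved quantity $1+|\mathcal{H}|$.
For the same reason $\cC_K$ is smooth, with
\begin{equation}\label{eq:mder}
\partial^\ell\cC_K(0)=\Big\langle\prod_{j=1}^m\cL_K^{\ell_j}\widehat{A_j}\Big\rangle .
\end{equation}

\section{Main result}\label{sec:main}
From now on $\varepsilon=K^{-1}\log K$.
Constants denoted by $c$, and those implied by $O(\cdot)$, never depend on $K$ or $K_0$.

\begin{theorem}\label{thm:main}
Assume (A).
For all $A_1,\dots,A_m\in\mathcal{A}$ and every $\ell\in\mathbb{N}_0^m$,
\[
\big|\partial^\ell\cC_K(0)-\partial^\ell\cC(0)\big|\le c\,\Lambda^{|\ell|}\varepsilon
=O\bigg(\frac{(\log K)^{|\ell|+1}}{K}\bigg).
\]
In particular, as $M\to\infty$, Matsubara dynamics with the sharp cut-off reproduces the exact quantum correlation functions to every order in time.
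\end{theorem}

\begin{remark}
\textit{(i)} The power of $K$ is optimal.
For $W=0$, $m=1$ and $A_1=|q|^2$ the error is already of order $1/K$.

\textit{(ii)} For $m=2$ the theorem says that all frequency moments of the Matsubara spectrum converge to those of the quantum spectrum.

\textit{(iii)} The first quantum term can be seen by hand.
For $d=1$ one has $\cL p^3=-3p^2V'+\frac14V'''$, whereas $\cL_K\widehat{p^3}$ only contains the classical term $-3p^2\,D*V'(q)$ for the sharp cut-off.
With the propagator $g$ defined below, contracting both momenta with $V'$ produces $3V'''\int_\T D\,(g')^2$.
This integral tends to $1/12$, which restores the missing term.
\end{remark}

\subsection{Preliminary observations}
\subsubsection{The harmonic weight}
Define the matrix-valued functions
\[
g_\infty(\tau)=\frac1\beta\sum_{n\in\mathbb{Z}}\frac{e^{i\nu_n\tau}}{\nu_n^2+\Omega^2},\qquad g=D*g_\infty .
\]
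Both are real, even and symmetric.
They satisfy
\begin{equation}\label{eq:g}
g''=\Omega^2g-D\ \text{ on }\T,\qquad
g_\infty''=\Omega^2g_\infty\ \text{ on }(0,\beta),\qquad
g_\infty'(0^\pm)=\mp\tfrac12 .
\end{equation}
We have $g'(0)=0$, and we set $g_\infty'(0)=0$.

Under $\E$, the letters $u$ and $u_\infty$ denote centred real Gaussian loops with covariances $g(\tau-\sigma)$ and $g_\infty(\tau-\sigma)$.
Since $r_n\le1$, we may take $u_\infty=u+\tilde u$, where $\tilde u$ is independent of $u$ and has covariance $g_\infty-g$.
The increments of all three loops have variance at most $c|\tau-\sigma|$.
By Kolmogorov's criterion, every moment of their supremum norms is bounded uniformly in $K$ and $K_0$.

\begin{lemma}\label{lem:kernels}
There is a constant $c_0\ge1$ with $\|g'\|_\infty,\|g_\infty'\|_\infty\le c_0$.
Moreover
\[
\|g-g_\infty\|_\infty+\|g'-g_\infty'\|_{L^1}\le c\,\varepsilon,\qquad
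1\le\Lambda\le\min\Big\{c\log K,\ \frac{K+K_0+1}{K-K_0+1}\Big\}.
\]
\end{lemma}
\begin{proof}
The kernel $D$ is the arithmetic mean of the Dirichlet kernels $D_J$ with $K_0\le J\le K$.
In terms of the Fej\'er kernels $F_J$, which have norm one,
\[
(K-K_0+1)D=(K+1)F_K-K_0F_{K_0-1}.
\]
Together with $\int D=1$ and $\|D_J\|_{L^1}\le c\log(J+1)$, this gives the bounds on $\Lambda$.

For the other claims it suffices to consider $D=D_J$ with $K/2\le J\le K$.
The Fourier coefficients of $g_\infty$ are $O(n^{-2})$, so $\|g-g_\infty\|_\infty\le c/K$.
Let $s(\tau)=\frac12-\tau/\beta$ on $(0,\beta)$.
The Fourier coefficients of $g_\infty'+s$ are $O(|n|^{-3})$.
The sawtooth obeys the classical estimate \cite{Zy02}
\[
|D_J*s-s|(\tau)\le c\min\{1,(J|\tau|)^{-1}\},\qquad0<|\tau|\le\beta/2 .
\]
The bounds on $g'$ and $g'-g_\infty'$ follow.
\end{proof}

Let $\langle\cdot\rangle_0$ be the Matsubara average for $W=0$, and put
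\[
[X]=\langle e^{-\mathcal{W}}X\rangle_0,\qquad\text{so that}\qquad\langle X\rangle=[X]/[1].
\]
The next lemma shows that inserting momenta amounts to displacing the path.

\begin{lemma}\label{lem:shift}
Let $\tau_j\in\T$ and $\eta_j\in\R^d$, and let $X$ be a polynomially bounded continuous function of the loop $u$.
Then
\begin{equation}\label{eq:shift}
\Big\langle e^{i\sum_j\eta_j\cdot v(\tau_j)}X(u)\Big\rangle_0=e^{-Q}\,\E\,X(u+h),
\end{equation}
where
\[
h=\sum_jg'(\cdot-\tau_j)\eta_j,\qquad
Q=\frac12\sum_{i,j}\eta_i\cdot\Omega^2g(\tau_i-\tau_j)\eta_j .
\]
Suppose that $X$ is holomorphic and polynomially bounded for $\|\im u\|_\infty<r$.
Then \eqref{eq:shift} holds for complex $\eta_j$ with $c_0\sum_j|\im\eta_j|<r$, and $|e^{-Q}|\le e^{cr^2}$.
\end{lemma}
\begin{proof}
Put $f=\sum_j\rho(\cdot-\tau_j)\eta_j$, so that $\sum_j\eta_j\cdot v(\tau_j)=\int f\cdot p$.
Up to a constant, the integration over $p$ yields $\exp(-\frac12\|q'+f\|_{L^2}^2)$.
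With $P=-\partial_\tau^2+\Omega^2$, the remaining weight is
\[
\exp\Big(-\tfrac12\int q\cdot Pq+\int f'\cdot q-\tfrac12\int|f|^2\Big).
\]
Completing the square translates $q$ by $P^{-1}f'$, and hence $u$ by $\rho*P^{-1}f'=h$.
It leaves the constant $-\frac12\int f\cdot\Omega^2P^{-1}f=-Q$ in the exponent.
This proves \eqref{eq:shift}, which extends to complex $\eta_j$ by analyticity.
Finally, $Q$ is a non-negative real quadratic form, so $\operatorname{Re}Q\ge-Q(\im\eta)\ge-cr^2$.
\end{proof}

We need some notation to state uniform estimates.
Fix $N\ge0$, and fix $r>0$ so small that the bounds in (A) hold for $|\im x|<r$.
Let
\[
\|a\|_{r,N}=\sup_{|\im x|<r}(1+|x|)^{-N}|a(x)| .
\]
A finite family $\mathbf{A}$ of elementary symbols $A_j=a_j(q)e^{i\eta_j\cdot p}$ is \emph{admissible} if $\|a_j\|_{r,N_j}<\infty$ for some $N_j\ge0$ with $\sum_jN_j\le N$, and if $\sum_j|\im\eta_j|\le r/(4c_0)$.
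We then put
\[
\|\mathbf{A}\|=\Big(1+\sum_j|\eta_j|\Big)^{N'}\prod_j\|a_j\|_{r,N_j},
\]
where $N'$ is a sufficiently large exponent depending only on $N$ and $W$.
Given times $\tau_j$, we define for bounded complex loops $w$ with $\|\im w\|_\infty<r$
\begin{equation}\label{eq:F}
F(w)=e^{-\mathcal{W}(w)}\prod_ja_j(w(\tau_j)).
\end{equation}
By (A), $|F(w)|\le c(1+\|w\|_\infty)^N\prod_j\|a_j\|_{r,N_j}$.

\subsubsection{Equal-time averages}
Exactness at $t=0$ is known \cite{HWMA15a}.
We need it with a rate, and for observables which depend on the momenta.
For an admissible family $A_1,\dots,A_m$, Lemma \ref{lem:shift} gives
\[
I(\tau_1,\dots,\tau_m):=\Big[\prod_jA_j(z(\tau_j))\Big]=e^{-Q}\,\E F(u+h).
\]
Let $I_\infty=e^{-Q_\infty}\E F(u_\infty+h_\infty)$, where $Q_\infty$ and $h_\infty$ are defined with $g_\infty$ in place of $g$.

\begin{lemma}\label{lem:static}
We have $\int_{\T^m}|I-I_\infty|\le c\,\varepsilon\|\mathbf{A}\|$, with $c$ depending on $m$.
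If the $\eta_j$ are real, then
\begin{equation}\label{eq:FK}
\beta^{-m}\int_{\T^m}I_\infty=\frac{Z}{Z_0}(A_1,\dots,A_m).
\end{equation}
Consequently $[1]=Z/Z_0+O(\varepsilon)$, and for $A_1,\dots,A_m\in\mathcal{A}$
\begin{equation}\label{eq:static}
\big\langle\widehat{A_1}\cdots\widehat{A_m}\big\rangle=(A_1,\dots,A_m)+O(\varepsilon).
\end{equation}
\end{lemma}
\begin{proof}
Differentiate \eqref{eq:F} and apply Cauchy's estimates to $W$ and the $a_j$.
For $\|\im w\|_\infty\le r/2$ and $k=1,2$, the $k$-th derivative of $F$ at $w$ in the direction $y$ is bounded by
\[
c(1+\|w\|_\infty)^{N_*}\Big(\sum_j|y(\tau_j)|^k+\int_\T|y|^k\Big)\prod_j\|a_j\|_{r,N_j}
\]
for some $N_*$.
We pass from $I$ to $I_\infty$ in three steps, using Lemma \ref{lem:kernels} in each.

Replacing $Q$ by $Q_\infty$ costs $c\|g-g_\infty\|_\infty\|\mathbf{A}\|$.
To replace $h$ by $h_\infty$ we use the bound with $k=1$ and $y=h-h_\infty$.
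Since $y(\tau_j)=\sum_{i\ne j}(g'-g_\infty')(\tau_j-\tau_i)\eta_i$, after integration over $\T^m$ this costs $c\|g'-g_\infty'\|_{L^1}\|\mathbf{A}\|$.
To replace $u$ by $u+\tilde u$ we use Taylor's formula.
The linear term has mean zero.
By the bound with $k=2$ and the Cauchy--Schwarz inequality, the remainder has mean at most $c\|g-g_\infty\|_\infty\|\mathbf{A}\|$.
This proves the first claim.

Now let the $\eta_j$ be real and the $\tau_j$ distinct.
We claim that
\begin{equation}\label{eq:FKpoint}
Z_0^{-1}\Tr\Big(e^{-\beta H}\,\mathsf{T}\prod_jA_j(-i\tau_j)\Big)=I_\infty(\tau_1,\dots,\tau_m).
\end{equation}
Recall that $A_j$ has the kernel $a_j(\frac{x+y}2)\delta(y-x-\eta_j)$.
By the Feynman--Kac formula \cite{Si05}, the left side is the integral of $F$ against a finite positive measure which does not depend on $W$ or the $a_j$.
This measure lives on loops which jump by $-\eta_j$ at $\tau_j$, take the midpoint value there, and are continuous elsewhere.
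Its finite-dimensional distributions are found by taking $W=0$ and $a_j(x)=e^{ik_j\cdot x}$, with further insertions having $\eta_j=0$.
In the Gibbs state of the oscillator the ordered two-point functions of $(q,q)$, $(p,q)$ and $(p,p)$ are $g_\infty$, $ig_\infty'$ and $\Omega^2g_\infty$.
By Wick's theorem the left side of \eqref{eq:FKpoint} is then
\[
\exp\Big(-Q_\infty-\frac12\sum_{i,j}k_i\cdot g_\infty(\tau_i-\tau_j)k_j+i\sum_jk_j\cdot h_\infty(\tau_j)\Big).
\]
So the measure is $e^{-Q_\infty}$ times the law of $u_\infty+h_\infty$.
This proves \eqref{eq:FKpoint} and \eqref{eq:FK}.

The choice $m=1$, $A_1=1$ gives the statement about $[1]$.
Both $I$ and $I_\infty$ are holomorphic in the $\eta_j$ near zero.
Differentiating \eqref{eq:FKpoint} at $\eta=0$ and applying Cauchy's estimates to $I-I_\infty$ gives \eqref{eq:static}.
\end{proof}

\subsubsection{The Poisson bracket becomes the Moyal bracket}
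The difference between the classical and the quantum generator is measured by
\[
\Delta A=\cL_K\widehat A-\widehat{\cL A}.
\]
This functional is not small pointwise.
The following lemma, which is the core of the paper, shows that it is small inside averages.

\begin{lemma}\label{lem:key}
For every admissible family $A_0,A_1,\dots,A_n$ and all $\tau_1,\dots,\tau_n\in\T$,
\[
\Big|\Big[\Delta A_0\prod_{j=1}^nA_j(z(\tau_j))\Big]\Big|\le c\,\Lambda\,\varepsilon\,\|\mathbf{A}\| .
\]
The constant does not depend on $n$, on the times, or on the family.
\end{lemma}
\begin{proof}
Write $\eta=\eta_0$.
The harmonic terms in \eqref{eq:Moyal} and \eqref{eq:motion} agree.
Therefore $\Delta A_0=-i\beta^{-1}\int_\T A_0(z(\tau))R_\tau(u)\,\dd\tau$, where
\[
R_\tau(u)=\int_\T D(\sigma-\tau)\,\eta\cdot\nabla W(u(\sigma))\,\dd\sigma-W\big(u(\tau)+\tfrac\eta2\big)+W\big(u(\tau)-\tfrac\eta2\big).
\]
We apply Lemma \ref{lem:shift} with $\tau_0=\tau$ and single out the displacement caused by $A_0$.
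Let
\[
h=\sum_{j\ge1}g'(\cdot-\tau_j)\eta_j,\qquad w=u+h,\qquad
b=g'(\cdot-\tau)\eta,\qquad b_\infty=g_\infty'(\cdot-\tau)\eta .
\]
The quantity to be estimated equals
\begin{equation}\label{eq:toestimate}
-\frac i\beta\int_\T e^{-Q}\,\E\big(F(w+b)\,R_\tau(w+b)\big)\,\dd\tau .
\end{equation}

The loop $w+b$ is smooth, so the derivative of $W(w+b)$ integrates to zero over $\T$.
By \eqref{eq:g} this means
\[
\int_\T D(\cdot-\tau)\,\eta\cdot\nabla W(w+b)=\int_\T\nabla W(w+b)\cdot\big(w'+\Omega^2g(\cdot-\tau)\eta\big).
\]
The path $w+b_\infty$ is smooth on $(\tau,\tau+\beta)$ and runs from $w(\tau)-\eta/2$ to $w(\tau)+\eta/2$.
Hence
\[
W\big(w(\tau)+\tfrac\eta2\big)-W\big(w(\tau)-\tfrac\eta2\big)=\int_\T\nabla W(w+b_\infty)\cdot\big(w'+\Omega^2g_\infty(\cdot-\tau)\eta\big).
\]
Since $b(\tau)=0$, the difference of the two left sides is $R_\tau(w+b)$.
We obtain the exact identity
\begin{equation}\label{eq:R}
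\begin{split}
R_\tau(w+b)={}&\int_\T\big(\nabla W(w+b)-\nabla W(w+b_\infty)\big)\cdot\big(u'+h'+\Omega^2g_\infty(\cdot-\tau)\eta\big)\\
&+\int_\T\nabla W(w+b)\cdot\Omega^2(g-g_\infty)(\cdot-\tau)\eta .
\end{split}
\end{equation}
The second integral contributes at most $c\|g-g_\infty\|_\infty\|\mathbf{A}\|$ to \eqref{eq:toestimate}.

For the first integral, put $P=1+\sum_{j\ge0}|\eta_j|$ and
\[
X_\sigma(u)=F(w+b)\big(\nabla W(w+b)-\nabla W(w+b_\infty)\big)(\sigma).
\]
If $\|\im u\|_\infty\le r/4$, then all arguments have imaginary part at most $r/2$.
By the mean value inequality, for some $N_*$ depending only on $N$ and $W$,
\begin{equation}\label{eq:X}
|X_\sigma(u)|\le c\,(P+\|u\|_\infty)^{N_*}\,\big|(g'-g_\infty')(\sigma-\tau)\big|\prod_j\|a_j\|_{r,N_j}.
\end{equation}
Next, \eqref{eq:g} gives
\[
\big|h'(\sigma)+\Omega^2g_\infty(\sigma-\tau)\eta\big|\le cP+\sum_{j\ge1}|\eta_j|\,|D(\sigma-\tau_j)| .
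\]
The right side does not depend on $\tau$, and its integral in $\sigma$ is at most $cP\Lambda$.
We integrate \eqref{eq:X} first in $\tau$ and then in $\sigma$.
The terms $h'+\Omega^2g_\infty\eta$ in \eqref{eq:R} thus contribute at most $c\Lambda\|g'-g_\infty'\|_{L^1}\|\mathbf{A}\|$.

It remains to treat $u'$.
Let $\mathbf{e}_1,\dots,\mathbf{e}_d$ be the standard basis and $y_a=g'(\sigma-\cdot)\mathbf{e}_a$.
Gaussian integration by parts gives
\[
\E\big(u'(\sigma)\cdot X_\sigma(u)\big)=\sum_{a=1}^d\E\,\frac{\partial}{\partial s}\,\mathbf{e}_a\cdot X_\sigma(u+sy_a)\Big|_{s=0}.
\]
We have $\|y_a\|_\infty\le c_0$.
Cauchy's estimate on the circle $|s|=r/(4c_0)$ shows that the derivative again obeys \eqref{eq:X}.
So this term contributes at most $c\|g'-g_\infty'\|_{L^1}\|\mathbf{A}\|$.
Lemma \ref{lem:kernels} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
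Let $\mathcal{Y}_n$ be the linear span of the functionals
\[
\int_{\T^k}\prod_{\{i,j\}\in E}D(\tau_i-\tau_j)\prod_{j=1}^kB_j(z(\tau_j))\,\dd\tau,
\]
where $k\geq1$, $B_j\in\mathcal{A}$, and $E$ is a forest on $\{1,\dots,k\}$ with at most $n$ edges.
The symbols, forests and coefficients are not allowed to depend on $K$ or $K_0$.
Clearly $\widehat A\in\mathcal{Y}_0$ and $\mathcal{Y}_n\mathcal{Y}_{n'}\subset\mathcal{Y}_{n+n'}$.
By \eqref{eq:motion},
\[
\cL_KB(z(\tau))=(\cL_0B)(z(\tau))-\int_\T D(\tau-\sigma)\,\partial_pB(z(\tau))\cdot\nabla W(u(\sigma))\,\dd\sigma .
\]
So $\cL_K$ attaches at most one leaf to the forest, and $\cL_K\mathcal{Y}_n\subset\mathcal{Y}_{n+1}$.

We first show that
\begin{equation}\label{eq:weak}
\langle\Delta A\;Y\rangle=O(\Lambda^{n+1}\varepsilon)\qquad\text{for all }A\in\mathcal{A},\ Y\in\mathcal{Y}_n .
\end{equation}
Write $A$ and the $B_j$ as finite sums of $\eta$-derivatives at zero of elementary symbols.
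For suitable $r$ and $N$ the resulting families are admissible when the $\eta_j$ lie in a fixed small polydisc.
Lemma \ref{lem:key} and Cauchy's estimates give
\[
\Big[\Delta A\prod_jB_j(z(\tau_j))\Big]=O(\Lambda\varepsilon)
\]
uniformly in the $\tau_j$.
Since $E$ is a forest, $\int_{\T^k}\prod_E|D|=\beta^{k-|E|}\Lambda^{|E|}$.
By Lemma \ref{lem:static} the positive number $[1]$ is bounded away from zero, and \eqref{eq:weak} follows.

Next we iterate.
For $l\ge1$ we have the telescopic identity
\[
\cL_K^l\widehat A-\widehat{\cL^lA}=\sum_{j=0}^{l-1}\cL_K^{\,l-1-j}\Delta(\cL^jA).
\]
We multiply by $Y\in\mathcal{Y}_n$, take the average, and move the powers of $\cL_K$ onto $Y$ by \eqref{eq:invariance}.
Since $\cL^jA\in\mathcal{A}$ and $\cL_K^{\,l-1-j}Y\in\mathcal{Y}_{n+l-1}$, the estimate \eqref{eq:weak} gives
\begin{equation}\label{eq:iterate}
\begin{split}
\big\langle(\cL_K^l\widehat A)\,Y\big\rangle-\big\langle\widehat{\cL^lA}\;Y\big\rangle
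&=\sum_{j=0}^{l-1}(-1)^{l-1-j}\big\langle\Delta(\cL^jA)\;\cL_K^{\,l-1-j}Y\big\rangle\\
&=O(\Lambda^{n+l}\varepsilon).
\end{split}
\end{equation}

Finally, apply \eqref{eq:iterate} in turn to each factor in \eqref{eq:mder}.
At the $j$-th step the product of the other factors lies in $\mathcal{Y}_{|\ell|-\ell_j}$.
Hence
\[
\partial^\ell\cC_K(0)=\Big\langle\prod_{j=1}^m\widehat{\cL^{\ell_j}A_j}\Big\rangle+O(\Lambda^{|\ell|}\varepsilon).
\]
By \eqref{eq:static} and \eqref{eq:qder}, the first term equals $\partial^\ell\cC(0)+O(\varepsilon)$.
\end{proof}

\section{Finite times}\label{sec:finite}
In this section $W$ and the two observables $A,B$ are band-limited functions of the position:
\[
W(q)=\int e^{ik\cdot q}\mu(\dd k),\quad
A(q)=\int e^{ik\cdot q}\mu_A(\dd k),\quad
B(q)=\int e^{ik\cdot q}\mu_B(\dd k).
\]
The three complex measures are supported in a compact set $S$, and $W$ is real.
We denote by $\|\mu\|$ the total variation, put $\kappa=\max_S|k|$, and define
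\[
\Gamma(T)=\int_0^T\max_{k,k'\in S}\big|k\cdot\Omega^{-1}\sin(\Omega s)k'\big|\,\dd s
\le\kappa^2\min\big\{T^2/2,\ \|\Omega^{-1}\|T\big\}.
\]
We abbreviate $\cC(t)=(A,B(t))$ and $\cC_K(t)=\langle\widehat A\,(\widehat B\circ\Phi_t)\rangle$.

\begin{theorem}\label{thm:finite}
Fix $T_0>0$ and $x_0<1/e$.
There is a constant $c$ such that, whenever $T\le T_0$ and $\Lambda\|\mu\|\Gamma(T)\le x_0$,
\[
\sup_{|t|\le T}|\cC_K(t)-\cC(t)|\le c\,\Lambda\,\varepsilon .
\]
In particular, let $0<\delta\le1/2$ and $K_0=\lceil(1-\delta)K\rceil$, and suppose that $\|\mu\|\Gamma(T)<\delta/(3e)$.
Then $\cC_K\to\cC$ uniformly on $[-T,T]$, with error $O(K^{-1}\log K)$.
\end{theorem}

The second statement follows from the first, because Lemma \ref{lem:kernels} gives $\Lambda\le3/\delta$.
For the proof we expand the classical flow around the harmonic one.
Let $u_t$ be the solution of \eqref{eq:motion} with data $(u,v)$, and let
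\[
u_t^0=\cos(\Omega t)u+\Omega^{-1}\sin(\Omega t)v .
\]

\begin{lemma}\label{lem:trees}
Suppose that $x=\Lambda\|\mu\|\Gamma(T)<1/e$, and let $|t|\le T$.
Then $\widehat B\circ\Phi_t=\sum_{n\ge0}Y_n$, where $Y_n$ is homogeneous of degree $n$ in $\mu$.
Each $Y_n$ is an integral of products
\begin{equation}\label{eq:products}
\prod_{j=1}^{n+1}e^{ik_j\cdot u^0_{s_j}(\tau_j)},\qquad k_j\in S,\quad|s_j|\le T,\quad\tau_j\in\T,
\end{equation}
against a measure of total variation at most $e\|\mu_B\|(ex)^n$.
\end{lemma}
\begin{proof}
The difference $y_t=u_t-u_t^0$ is the unique bounded solution of
\begin{multline*}
y_t(\tau)=-i\int_0^t\dd s\int_\T\dd\sigma\int\mu(\dd k')\,D(\tau-\sigma)\\
\times\Omega^{-1}\sin(\Omega(t-s))k'\;e^{ik'\cdot u_s^0(\sigma)}e^{ik'\cdot y_s(\sigma)} .
\end{multline*}
We solve this equation in powers of $\mu$.
By induction, for $k\in S$ the part of degree $n$ of $k\cdot y_t(\tau)$ is an integral of products of $n$ exponentials as in \eqref{eq:products}.
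The total variation is at most $m_nx^n$, where $m(x)=\sum_{n\ge1}m_nx^n$ solves $m=xe^m$.
Lagrange inversion gives $m_n=n^{n-1}/n!\le e^n$.
The series therefore converges uniformly in $t$, $\tau$ and the initial data, and its sum solves the equation.
The part of degree $n$ of $e^{ik\cdot y_t(\tau)}$ is majorized by that of $e^m=m/x$, which is $m_{n+1}x^n\le e(ex)^n$.
It remains to multiply by $e^{ik\cdot u_t^0(\tau)}$ and to integrate against $\beta^{-1}\dd\tau\,\mu_B(\dd k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We begin with the quantum evolution of $A$.
For $\xi=(k,\eta)\in\R^{2d}$ let $e_\xi=e^{i(k\cdot q+\eta\cdot p)}$.
The harmonic evolution acts on $\xi$ by a bounded group of linear maps.
By \eqref{eq:Moyal},
\[
(\cL-\cL_0)e_{(k,\eta)}=2\int\sin(k'\cdot\eta/2)\,e_{(k+k',\eta)}\,\mu(\dd k').
\]
The Dyson series thus shows that the symbol of $A(s)$ is $A_s=\int e_\xi\,\mu_s(\dd\xi)$, and that $\partial_sA_s=\cL A_s$.
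The $n$-th term of $\mu_s$ is supported in $|\xi|\le c(n+1)$ and has total variation at most $\|\mu_A\|(2\|\mu\||s|)^n/n!$.
Consequently
\begin{equation}\label{eq:moments}
\sup_{|s|\le T_0}\int e^{a|\xi|}\,|\mu_s|(\dd\xi)<\infty\qquad\text{for every }a>0 .
\end{equation}

We now interpolate between the two dynamics.
By \eqref{eq:invariance},
\[
\varphi(s):=\big[\widehat{A_{-s}}\,(\widehat B\circ\Phi_{t-s})\big]=\big[(\widehat{A_{-s}}\circ\Phi_{s-t})\,\widehat B\big].
\]
Differentiating the second expression and using \eqref{eq:invariance} once more, we find $\varphi'(s)=[\Delta A_{-s}\,(\widehat B\circ\Phi_{t-s})]$.
Therefore
\begin{equation}\label{eq:Duhamel}
\big[\widehat A\,(\widehat B\circ\Phi_t)\big]=\big[\widehat{A_{-t}}\,\widehat B\big]-\int_0^t\big[\Delta A_{-s}\,(\widehat B\circ\Phi_{t-s})\big]\,\dd s .
\end{equation}

Take $N=0$, and choose $r>0$ so small that $e^{r\kappa}ex_0<1$.
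The symbol $e_\xi$ is elementary with real $\eta$, and $\|e^{ik\cdot q}\|_{r,0}=e^{r|k|}$.
By Lemma \ref{lem:static} and \eqref{eq:moments},
\[
\big[\widehat{A_{-t}}\,\widehat B\big]=\frac{Z}{Z_0}(A(-t),B)+O(\varepsilon)=\frac{Z}{Z_0}\,\cC(t)+O(\varepsilon).
\]

Each factor in \eqref{eq:products} is an elementary symbol evaluated at $z(\tau_j)$.
It has $\eta_j=\Omega^{-1}\sin(\Omega s_j)k_j$, which is real and bounded, and $\|a_j\|_{r,0}\le e^{r\kappa}$.
Lemmas \ref{lem:key} and \ref{lem:trees} bound the integrand in \eqref{eq:Duhamel} by
\[
c\,\Lambda\,\varepsilon\sum_{n\ge0}(e^{r\kappa}ex_0)^n\int(1+n+|\xi|)^{N'}e^{r|\xi|}\,|\mu_{-s}|(\dd\xi)\le c\,\Lambda\,\varepsilon .
\]
We have shown that, uniformly for $|t|\le T$,
\begin{equation}\label{eq:unnormalized}
\big[\widehat A\,(\widehat B\circ\Phi_t)\big]=\frac{Z}{Z_0}\,\cC(t)+O(\Lambda\varepsilon).
\end{equation}
Dividing by $[1]=Z/Z_0+O(\varepsilon)$ proves the theorem.
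\end{proof}

\begin{remark}
\textit{(i)} For the potential $\lambda W$ and a tapered cut-off, the theorem reaches times of order $1/\lambda$.
On this scale the anharmonic shifts of the energy levels produce phases of order one.

\textit{(ii)} The theorem also holds for the position autocorrelation function.
Since $r_0=1$, the centroid $\widehat q$ obeys $\ddot{\widehat q}=-\Omega^2\widehat q-\widehat{\nabla W}$, exactly as the Heisenberg operator does.
Solving this linear equation for each of the two factors reduces the claim to \eqref{eq:static} and to the autocorrelation of $\nabla W$, which is band-limited.
\end{remark}

For the sharp cut-off $\Lambda$ grows like $\log K$, so the interval in Theorem \ref{thm:finite} shrinks slowly with $K$.
The estimate nevertheless determines the perturbative expansion at all times.
Replace $W$ by $\lambda W$ and put
\[
G_K(t,\lambda)=\big[\widehat A\,(\widehat B\circ\Phi_t)\big],\qquad G(t,\lambda)=\frac{Z}{Z_0}\,\cC(t).
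\]
The quantum function $G$ is entire in $\lambda$ by the Dyson series, locally uniformly in $t$.
Let $G_{K,n}(t)$ and $G_n(t)$ be the Taylor coefficients of $G_K$ and $G$ at $\lambda=0$.

\begin{corollary}\label{cor:orders}
For every $T>0$ there is a constant $c$ such that, for all cut-offs including the sharp one,
\[
\sup_{|t|\le T}|G_{K,n}(t)-G_n(t)|\le\frac{(c\log K)^{n+2}}{K},\qquad n\ge0 .
\]
Hence each coefficient in the $\lambda$-expansion of $\cC_K(t)$ converges to that of $\cC(t)$, for every $t$.
Moreover, with $n_K=\lfloor\log K/(2\log\log K)\rfloor$,
\[
\lim_{K\to\infty}\sum_{n\le n_K}\lambda^nG_{K,n}(t)=G(t,\lambda)\qquad\text{for all }t,\lambda\in\R .
\]
\end{corollary}
\begin{proof}
Choose $c_1\in(0,1]$ with $c_1\|\mu\|\Gamma(T)\le1/(2e)$.
By Lemma \ref{lem:trees} and the Dyson series, every term of \eqref{eq:Duhamel} extends holomorphically to the disc $|\lambda|\le c_1/\Lambda$.
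So do both sides of \eqref{eq:FK}, and the two identities persist there.

The inequalities in Lemmas \ref{lem:static} and \ref{lem:key} use only holomorphy of the potential, a polynomial bound, and a lower bound on its real part.
They therefore hold uniformly for complex $|\lambda|\le1$.
The same is true of \eqref{eq:moments}.
Thus \eqref{eq:unnormalized} holds uniformly on the disc, and Cauchy's estimates give
\[
|G_{K,n}(t)-G_n(t)|\le c\,\Lambda\,\varepsilon\,(\Lambda/c_1)^n .
\]
This is the first claim.
The case $A=B=1$ treats the normalization $[1]$, so the second claim follows by division of power series.
For the last claim, note that $(\log K)^{n_K}\le K^{1/2}$ and $c^{\,n_K}=K^{o(1)}$.
The errors in the first $n_K+1$ terms therefore add up to at most $K^{-1/2+o(1)}$, while the Taylor series of $G$ converges.
\end{proof}

The expansion of Matsubara dynamics therefore determines the quantum correlation function at all times and couplings, once it is truncated at a slowly growing order.
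Whether this truncation can be removed, at fixed time for the sharp cut-off or at long times for the tapered one, remains open.

\end{document}
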